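\documentclass[a4paper,12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A short proof of a Liouville theorem]{A short proof of the Liouville theorem for Fourier multipliers with sub-exponentially growing solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger, Schilling, Shargorodsky and Sharia proved that if $m$ has a compact zero set, then solutions of $m(D)f=0$ dominated by a Beurling--Domar weight are entire functions with explicitly controlled growth. We give a short, self-contained proof. It rests on one kernel, the Poisson kernel multiplied by an outer function, and it yields an integral formula for the analytic continuation.
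\end{abstract}

\maketitle

\section{Introduction}

By Liouville's theorem, a harmonic function on $\real^n$ of at most polynomial growth is a polynomial. One can ask the same question with the Laplacian replaced by a Fourier multiplier $m(D)=\mathcal F^{-1}m\,\mathcal F$, where $m\in C(\real^n)$ and
\[
  \mathcal F\phi(\xi)=\widehat\phi(\xi)=\int_{\real^n}e^{-ix\cdot\xi}\phi(x)\,dx .
\]
For generators of L\'evy processes and for wider classes of multipliers, the answer depends on whether $m$ vanishes away from the origin, see \cite{ADEJ,BS,BSS,GK}.

Berger, Schilling, Shargorodsky and Sharia \cite{BSSS} went beyond polynomial growth; for differential operators, see also the earlier work of Kaneko \cite{Kan}. Their main result \cite[Thm.~4.3, Cor.~4.4]{BSSS} concerns solutions of $m(D)f=0$ dominated by a submultiplicative function that satisfies the Beurling--Domar condition. If the zero set of $m$ is compact, then such a solution is entire and obeys a precise bound in the imaginary directions.

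The proof in \cite{BSSS}, the only one known to us, has two parts. The first is a Tauberian theorem, derived from three results of Domar \cite{D}: the existence of cut-off functions in a weighted convolution algebra, the density of functions with compact spectrum, and an inversion theorem. The second is a chain of weighted $L^p$ estimates for entire functions, based on the Poisson inequality for functions of exponential type. These estimates are applied first to a cut-off function, together with the Paley--Wiener--Schwartz theorem, in order to find the type of $f$. They are then applied again to $f$ itself.

We use none of these results. Our starting point is an explicit function $q_y$, depending only on the weight and on $y\in\real^n$, such that
\[
  \int_\real e^{i\lambda t}q_y(t)\,dt=e^{-\lambda}\quad\text{for all }\lambda\ge0 .
\]
This identity serves both parts of the proof. It produces the cut-off functions, and it expresses $f(x+iy)$ as an integral of $f$ over the real line $x+\real y$, see \eqref{formula}. The growth estimate follows by taking absolute values, in a slightly stronger form than in \cite{BSSS}. Apart from basic Fourier and complex analysis, we quote only two textbook facts on bounded analytic functions in a half-plane.

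Section~\ref{S2} contains two elementary lemmas on weights. In Section~\ref{S3} we construct the kernel and draw its two consequences. The main results are stated and proved in Section~\ref{S4}; Remark~\ref{const} there corrects the dependence of one constant in \cite{BSSS}. Section~\ref{S5} describes the classical sources of the argument.

\section{Submultiplicative weights and the Beurling--Domar condition}\label{S2}

Throughout, $g:\real^n\to[1,\infty)$ is a locally bounded, measurable function such that
\begin{equation}\label{BD}
  g(x+y)\le g(x)g(y)\quad\text{and}\quad\sum_{l=1}^\infty\frac{\log g(lx)}{l^2}<\infty
  \quad\text{for all }x,y\in\real^n .
\end{equation}
The growth estimate of \cite{BSSS} is expressed through the function
\[
  S_g(r):=\sup_{|\omega|=1}\frac1\pi\int_\real\frac{\log g(\tau\omega)}{\tau^2+\max\{r,1\}^2}\,d\tau,\qquad r\ge0 .
\]
As this definition requires, $g$ is understood to be measurable on lines through the origin as well; this is automatic for Borel functions. Set
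\[
  \Omega(t):=\sup_{|x|\le|t|}\log g(x),\qquad t\in\real .
\]
The function $\Omega$ is finite, even, subadditive, and increasing on $[0,\infty)$.

\begin{lemma}\label{Omega}
One has $c_g:=\frac1\pi\int_\real\frac{\Omega(t)}{1+t^2}\,dt<\infty$. Moreover, $\Omega(r)/r\to0$ and $S_g(r)\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $\Lambda(s):=\sum_{j=1}^n\log\big(g(s\mathbf e_j)g(-s\mathbf e_j)\big)$, where $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis. This function is even, subadditive and locally bounded. Since $\Lambda(s)\le\Lambda(\lfloor s\rfloor)+\sup_{[0,1]}\Lambda$, condition \eqref{BD} gives $\int_1^\infty\Lambda(s)s^{-2}\,ds<\infty$.

For $t>0$ and $|a|\le t$, average the inequality $\Lambda(a)\le\Lambda(s)+\Lambda(a-s)$ over $s\in[-t,t]$ to get $\Lambda(a)\le\frac2t\int_0^{2t}\Lambda(s)\,ds$. As $\log g(x)\le\sum_j\Lambda(x_j)$, Tonelli's theorem yields
\[
  \int_1^\infty\frac{\Omega(t)}{t^2}\,dt
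  \le\int_1^\infty\frac{2n}{t^3}\int_0^{2t}\Lambda(s)\,ds\,dt
  =n\int_0^\infty\frac{\Lambda(s)}{\max\{1,s/2\}^2}\,ds<\infty .
\]
The two limits follow from $\Omega(r)/r\le\int_r^\infty\Omega(t)t^{-2}\,dt$ and $S_g(r)\le\frac1\pi\int_\real\frac{\Omega(t)}{t^2+r^2}\,dt$.
\end{proof}

It is convenient to replace $S_g$ with
\[
  P_g(y):=\frac1\pi\int_\real\frac{\log g(ty)}{1+t^2}\,dt,\qquad y\in\real^n .
\]
If $|y|\le1$, then $P_g(y)\le c_g$. If $|y|\ge1$, the substitution $\tau=t|y|$ gives $P_g(y)\le S_g(|y|)|y|$. Together with \eqref{BD}, this shows that
\begin{equation}\label{P}
  P_g(y)\le c_g+S_g(|y|)|y|\quad\text{and}\quad P_g(y')\le P_g(y)+c_g\quad\text{if }|y'-y|\le1 .
\end{equation}

Write $\widetilde g(x):=g(-x)$. We work with the spaces $L^\infty_{g^{-1}}$ and $A:=L^1_{\widetilde g}$ on $\real^n$, normed by
\[
  \|f\|:=\|f/g\|_{L^\infty},\qquad \|v\|_A:=\int_{\real^n}|v(x)|\,g(-x)\,dx .
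\]
By submultiplicativity, $\|v*w\|_A\le\|v\|_A\|w\|_A$ and
\begin{equation}\label{conv}
  \int_{\real^n}|v(x-s)f(s)|\,ds\le g(x)\,\|v\|_A\|f\|\quad\text{for every }x\in\real^n .
\end{equation}
Hence, by Fubini's theorem, $(f*v)*w=f*(v*w)$ everywhere for $f\in L^\infty_{g^{-1}}$ and $v,w\in A$. We denote convolution powers by $w^{*N}$.

\begin{lemma}\label{powers}
If $w\in A$ and $|\widehat w|\le\frac12$ on $\real^n$, then $\|w^{*N}\|_A\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Write $w=a+b$, where $a$ is bounded and supported in a ball $B_r=\{|x|\le r\}$, and $\|b\|_A\le\frac18$. Then $|\widehat a|\le\frac58$, and $a^{*j}$ is supported in $B_{jr}$. The Cauchy--Schwarz inequality, Plancherel's theorem and $\Omega(jr)=o(j)$ give
\[
  \|a^{*j}\|_A\le e^{\Omega(jr)}\,|B_{jr}|^{1/2}\big(\tfrac58\big)^{j-1}\|a\|_{L^2}\le C\big(\tfrac34\big)^j,\qquad j\ge1,
\]
with some $C\ge1$. By the binomial theorem, $\|w^{*N}\|_A\le C\big(\frac34+\frac18\big)^N\to0$.
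\end{proof}

\section{A formula for entire functions}\label{S3}

We use the following standard facts, see \cite[Ch.~I, \S\S3, 5; Ch.~II, \S4]{G}.
\begin{enumerate}
\item[(a)] A bounded analytic function $\Phi$ in the upper half-plane has non-tangential limits $\Phi(t)$ for a.e.\ $t\in\real$, and $\Phi(i)=\frac1\pi\int_\real\frac{\Phi(t)}{1+t^2}\,dt$.
\item[(b)] Let $\gamma:\real\to[1,\infty)$ be measurable with $p:=\frac1\pi\int_\real\frac{\log\gamma(t)}{1+t^2}\,dt<\infty$. The outer function
\[
  G(\zeta):=\exp\bigg(\frac i\pi\int_\real\Big(\frac1{t-\zeta}-\frac t{1+t^2}\Big)\log\gamma(t)\,dt\bigg)
\]
is analytic in the upper half-plane, and $-\log|G|$ is the Poisson integral of $\log\gamma$. In particular, $|G|\le1$, $|G(i)|=e^{-p}$, and $|G(t)|=1/\gamma(t)$ for a.e.\ $t\in\real$.
\end{enumerate}

\begin{lemma}\label{kernel}
With $\gamma$, $p$ and $G$ as in \textup{(b)}, the function $q(t):=\dfrac{G(t)}{\pi(1+t^2)G(i)}$ satisfies
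\begin{equation}\label{q}
  \int_\real|q(t)|\gamma(t)\,dt=e^{p}\qquad\text{and}\qquad
  \int_\real e^{i\lambda t}q(t)\,dt=e^{-\lambda}\quad\text{for all }\lambda\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The first equality follows from (b). The second is (a) for $\Phi(\zeta)=e^{i\lambda\zeta}G(\zeta)$.
\end{proof}

The first consequence of \eqref{q} is the existence of cut-off functions.

\begin{lemma}\label{cutoff}
Let $L\subset V\subset\real^n$, with $L$ compact and $V$ open. There is $u\in A$ such that $0\le\widehat u\le1$, $\widehat u=1$ near $L$, and $\supp\widehat u$ is a compact subset of $V$.
\end{lemma}

\begin{proof}
Let $L_\epsilon$ denote the closed $\epsilon$-neighbourhood of $L$, and fix $\epsilon>0$ with $L_{3\epsilon}\subset V$. Let $W$ be the set of Fourier transforms of functions $\beta$ on $\real$ with $\int_\real|\beta|e^\Omega\,dt<\infty$. Since $\Omega$ is even and subadditive, $W$ is an algebra of continuous functions that is invariant under translations, reflection and complex conjugation.

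By Lemma~\ref{Omega}, we may take $q$ as in Lemma~\ref{kernel} with $\gamma=e^\Omega$. The function
\[
  \kappa(\lambda):=\int_\real e^{i\lambda t}\big(e^{it}-e^{-1}\big)q(t)\,dt
\]
belongs to $W$, is not identically zero, and vanishes for $\lambda\ge0$ by \eqref{q}. So there is $\lambda_0$ such that $\kappa(\lambda_0)\ne0$ and $\kappa=0$ on $[\lambda_0+\epsilon/\sqrt n,\infty)$. For a suitable $c>0$,
\[
  \widehat\beta(\lambda):=c\,|\kappa(\lambda_0+\lambda)\,\kappa(\lambda_0-\lambda)|^2
\]
is then a probability density in $W$ that vanishes for $|\lambda|\ge\epsilon/\sqrt n$.

Put $\psi(x):=\prod_j\beta(x_j)$. Then $\psi\in A$, because $\log g(-x)\le\sum_j\Omega(x_j)$, and $\widehat\psi$ is a probability density supported in $B_\epsilon$. The function $u(x):=\psi(x)\int_{L_{2\epsilon}}e^{ix\cdot\eta}\,d\eta$ lies in $A$, as the second factor is bounded. Its transform $\widehat u=\widehat\psi*\mathbf 1_{L_{2\epsilon}}$ takes values in $[0,1]$, equals $1$ on $L_\epsilon$, and vanishes outside $L_{3\epsilon}$.
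\end{proof}

For $y\in\real^n$, let $q_y$ be the function from Lemma~\ref{kernel} for $\gamma(t)=g(ty)$. Thus,
\begin{equation}\label{qy}
  \int_\real|q_y(t)|\,g(ty)\,dt=e^{P_g(y)} .
\end{equation}
The second consequence of \eqref{q} is a formula for analytic continuation.

\begin{theorem}\label{entire}
Let $f\in L^\infty_{g^{-1}}$, and let $u\in A$ have a compactly supported Fourier transform. Then $f*u$ extends to an entire function $F$ on $\comp^n$. If $x,y\in\real^n$ and $h\in\real$ satisfies $h+y\cdot\xi\ge0$ for all $\xi\in\supp\widehat u$, then
\begin{equation}\label{F}
  F(x+iy)=e^{h}\int_\real F(x+ty)\,e^{iht}q_y(t)\,dt .
\end{equation}
\end{theorem}

\begin{proof}
Taking $\lambda=h+y\cdot\xi$ in \eqref{q} shows that \eqref{F} holds for each of the exponentials $z\mapsto e^{iz\cdot\xi}$, $\xi\in\supp\widehat u$, in place of $F$. Integrating in $\xi$, we see that it holds for the entire function $u(z)=(2\pi)^{-n}\int e^{iz\cdot\xi}\,\widehat u(\xi)\,d\xi$. Therefore, by \eqref{conv} and \eqref{qy},
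\begin{align*}
  \int_{\real^n}|u(x+iy-s)f(s)|\,ds
  &\le e^h\int_\real|q_y(t)|\int_{\real^n}|u(x+ty-s)f(s)|\,ds\,dt\\
  &\le e^{h+P_g(y)}g(x)\,\|u\|_A\|f\| .
\end{align*}
With $h=|y|\sup\{|\xi|:\xi\in\supp\widehat u\}$, the right-hand side is locally bounded in $x+iy$. So the entire functions $\int_{B_N}u(z-s)f(s)\,ds$ are locally uniformly bounded, and they converge pointwise to $F(z):=\int_{\real^n}u(z-s)f(s)\,ds$ as $N\to\infty$. By Montel's theorem, $F$ is entire. The same estimate justifies Fubini's theorem, which carries \eqref{F} over from $u$ to $F$.
\end{proof}

\section{Main results}\label{S4}

In this section $m\in C(\real^n)$, and we assume, as in \cite{BSSS}, that
\[
  \widetilde m(D)\phi:=\mathcal F^{-1}(\widetilde m\,\widehat\phi)\quad\text{satisfies}\quad g\cdot\widetilde m(D)\phi\in L^1(\real^n)\quad\text{for all }\phi\in C_c^\infty(\real^n).
\]
A function $f\in L^\infty_{g^{-1}}$ is a \emph{solution} of $m(D)f=0$ if
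\begin{equation}\label{sol}
  \int_{\real^n}f(s)\,\big(\widetilde m(D)\phi\big)(s)\,ds=0\quad\text{for all }\phi\in C_c^\infty(\real^n).
\end{equation}
If $v=m(D)\phi$, then $v(x-\cdot)=\widetilde m(D)[\phi(x-\cdot)]$. Hence, for every solution $f$ and every $\phi\in C_c^\infty(\real^n)$,
\begin{equation}\label{v}
  v:=m(D)\phi\in A,\qquad\widehat v=m\widehat\phi,\qquad f*v=0 .
\end{equation}
Let $K:=\{\xi\in\real^n : m(\xi)=0\}$.

\begin{theorem}\label{taub}
If $f\in L^\infty_{g^{-1}}$ is a solution of $m(D)f=0$, and $u\in A$ is such that $\widehat u=1$ near $K$, then $f=f*u$ a.e.
\end{theorem}

\begin{proof}
We first show that $f*k=0$ whenever $k\in A$ and $\supp\widehat k$ is compact and disjoint from $K$. By Lemma~\ref{cutoff}, there is $\chi\in A$ such that $0\le\widehat\chi\le1$, $\widehat\chi=1$ on $\supp\widehat k$, and $\supp\widehat\chi$ is compact and disjoint from $K$. By the Stone--Weierstrass theorem, $1/m$ can be uniformly approximated on $\supp\widehat\chi$ by functions $\widehat\phi$ with $\phi\in C_c^\infty(\real^n)$. So we can choose $v$ as in \eqref{v} with $|1-\widehat v|\le\frac12$ on $\supp\widehat\chi$.

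Put $w:=\chi-\chi*v$. Then $|\widehat w|\le\frac12$ everywhere and $k*w=k-v*k$. Since $f*v=0$, we get $(f*k)*w=f*k$. Iterating and using \eqref{conv} and Lemma~\ref{powers}, we obtain, at every point,
\[
  f*k=(f*k)*w^{*N}\xrightarrow[N\to\infty]{}0 .
\]

Now fix a non-zero $\psi\in A$ with compactly supported $\widehat\psi$, see Lemma~\ref{cutoff}, and let $\psi_\xi(x):=e^{ix\cdot\xi}\psi(x)$. The first step applies to $k=\psi_\xi-u*\psi_\xi$ and gives
\[
  0=(f*k)(0)=\int_{\real^n}(f-f*u)(s)\,\psi(-s)\,e^{-is\cdot\xi}\,ds\quad\text{for all }\xi\in\real^n .
\]
Hence the integrable function $(f-f*u)\widetilde\psi$ vanishes a.e. Being real-analytic and non-zero, $\psi$ vanishes only on a null set, and the claim follows.
\end{proof}

\begin{theorem}\label{main}
Suppose that $K$ is compact and that $f\in L^\infty_{g^{-1}}$ is a solution of $m(D)f=0$. If $K=\emptyset$, then $f=0$ a.e. Otherwise, let
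\[
  H(y):=\max_{\xi\in K}\,(-y\cdot\xi),\qquad R:=\max_{\xi\in K}|\xi| .
\]
Then $f$ coincides a.e.\ with the restriction of an entire function, again denoted by $f$. For all $x,y\in\real^n$ and all multi-indices $\alpha$,
\begin{align}
  f(x+iy)&=e^{H(y)}\int_\real f(x+ty)\,e^{iH(y)t}q_y(t)\,dt,\label{formula}\\
  \|f(\cdot+iy)\|&\le e^{H(y)+P_g(y)}\|f\|,\label{sharp}\\
  \|(\partial^\alpha f)(\cdot+iy)\|&\le C_\alpha(1+R)^{|\alpha|}\,e^{H(y)+S_g(|y|)|y|}\|f\|,\label{deriv}
\end{align}
where $C_\alpha$ depends only on $\alpha$ and $g$.

Conversely, let $H$ be any positively homogeneous convex function on $\real^n$. Suppose that every bounded solution $f$ has an entire extension such that, for each $\epsilon>0$ and some $M_\epsilon<\infty$,
\begin{equation}\label{converse}
  \|f(\cdot+iy)\|\le M_\epsilon e^{H(y)+\epsilon|y|}\|f\|,\qquad y\in\real^n .
\end{equation}
Then the zeros of $m$ lie in $\{\xi : -y\cdot\xi\le H(y)\text{ for all }y\}$, the compact convex set with support function $y\mapsto H(-y)$.
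\end{theorem}

\begin{proof}
If $K=\emptyset$, take $u=0$ in Theorem~\ref{taub}. Let $K\ne\emptyset$ and $\epsilon>0$. By Lemma~\ref{cutoff}, there is $u\in A$ with $\widehat u=1$ near $K$ and with $\supp\widehat u$ in the $\epsilon$-neighbourhood of $K$. By Theorems~\ref{taub} and~\ref{entire}, $f=f*u$ has an entire extension, which satisfies \eqref{F} with $h=H(y)+\epsilon|y|$. This extension is unique, so it does not depend on $\epsilon$. The function $t\mapsto f(x+ty)q_y(t)$ is integrable by \eqref{conv} and \eqref{qy}, and letting $\epsilon\to0$ gives \eqref{formula}.

Fix $y$. By Fubini's theorem, for a.e.\ $x$ we have $|f(x+ty)|\le g(x)g(ty)\|f\|$ for a.e.\ $t$. So \eqref{sharp} follows from \eqref{formula} and \eqref{qy}.

Next, fix $z=x+iy$, and let $z'=x'+iy'$ range over the ball $|z'-z|\le1/(1+R)$. There $g(x')\le e^{\Omega(1)}g(x)$, $H(y')\le H(y)+1$, and, by \eqref{P}, $P_g(y')\le 2c_g+S_g(|y|)|y|$. Hence \eqref{sharp} gives
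\[
  |f(z')|\le e^{\Omega(1)+1+2c_g}\,g(x)\,e^{H(y)+S_g(|y|)|y|}\|f\|
\]
almost everywhere in this ball, and then everywhere in it by continuity. Cauchy's inequality for the polydisc with centre $z$ and radius $n^{-1/2}(1+R)^{-1}$ yields \eqref{deriv} with $C_\alpha=\alpha!\,n^{|\alpha|/2}e^{\Omega(1)+1+2c_g}$.

For the converse, let $m(\eta)=0$ and $f(x):=e^{ix\cdot\eta}$. The integral in \eqref{sol} equals $m(\eta)\widehat\phi(-\eta)=0$, so $f$ is a bounded solution. Since $f(\cdot+iy)=e^{-y\cdot\eta}f$, estimate \eqref{converse} reads $-y\cdot\eta\le\log M_\epsilon+H(y)+\epsilon|y|$. Replace $y$ with $\tau y$, divide by $\tau$, and let $\tau\to\infty$ and then $\epsilon\to0$. This gives $-y\cdot\eta\le H(y)$.
\end{proof}

\begin{corollary}\label{cor}
If $m(\xi)\ne0$ for $\xi\ne0$, then every solution $f\in L^\infty_{g^{-1}}$ of $m(D)f=0$ extends to an entire function with
\[
  \|(\partial^\alpha f)(\cdot+iy)\|\le C_\alpha e^{S_g(|y|)|y|}\|f\|,\qquad y\in\real^n,
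\]
where $C_\alpha$ depends only on $\alpha$ and $g$, and $S_g(r)\to0$ as $r\to\infty$. If also $m(0)\ne0$, then $f=0$. Conversely, if every bounded solution has an entire extension that satisfies \eqref{converse} with $H=0$ for each $\epsilon>0$, then $m(\xi)\ne0$ for $\xi\ne0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} with $H=0$ and $R=0$, and Lemma~\ref{Omega}.
\end{proof}

\begin{remark}\label{const}
In \cite[Thm.~4.3]{BSSS}, estimate \eqref{deriv} is stated without the factor $(1+R)^{|\alpha|}$, with a constant depending only on $\alpha$ and $g$. For $\alpha=0$, and for all $\alpha$ if $K=\{0\}$, this is what we have proved. In general the constant must depend on $K$, as does the one produced by the proof in \cite{BSSS}. Indeed, take $g\equiv1$, $m(\xi)=|\xi-\eta|^2$ and $f(x)=e^{ix\cdot\eta}$. Then $R=|\eta|$, $\|f\|=1$ and $\|\partial^\alpha f\|=|\eta^\alpha|$. So the power $|\alpha|$ in \eqref{deriv} cannot be lowered.
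\end{remark}

\begin{remark}
Estimate \eqref{sharp} has constant $1$ and takes the direction of $y$ into account. For example, if $g(x)=e^{\sqrt{|x_1|}}$, then $P_g(y)=\sqrt{2|y_1|}$, whereas $S_g(|y|)|y|=\sqrt{2|y|}$ for $|y|\ge1$.
\end{remark}

\begin{remark}
The same proof covers the systems of convolution equations in \cite[Thms.~4.1, 4.2]{BSSS}. Suppose that $f*v=0$ for all $v$ in a set $Y\subset A$, and let $K$ be the set of common zeros of their Fourier transforms. Only the choice of $v$ in the proof of Theorem~\ref{taub} changes. By compactness, there are $v_1,\dots,v_N\in Y$ with $\sigma:=\sum_j|\widehat{v_j}|^2>0$ on $\supp\widehat\chi$. Take $v:=\sum_jv_j*\phi_j$, where $\phi_j\in C_c^\infty(\real^n)$ and $\widehat{\phi_j}$ is uniformly close to $\overline{\widehat{v_j}}/\sigma$ on $\supp\widehat\chi$.
\end{remark}

\section{Concluding remarks}\label{S5}

Theorem~\ref{main}, apart from \eqref{formula}, \eqref{sharp} and the explicit dependence on $R$, is due to the authors of \cite{BSSS}. So is the plan of first proving $f=f*u$ and then continuing $u$ analytically. Their Remark~3.2 uses the reciprocal of the outer function $G$ to show that an estimate is optimal; here $G$ is used to prove the estimate. For $g\equiv1$, formula \eqref{formula} is the classical Poisson formula for bounded functions of exponential type.

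The other ingredients are also classical. Theorem~\ref{taub} and Lemma~\ref{cutoff} belong to the theory of Beurling \cite{B} and Domar \cite{D}; see Dales and Hayman \cite{DH} for another approach to the weighted Tauberian theorem on the line. Obtaining a Fourier transform that vanishes on a half-line from an outer function goes back to Paley and Wiener \cite[Thm.~XII]{PW}, and multiplying it by a reflected translate is a standard device. Lemma~\ref{powers} is a case of the Beurling--Gelfand spectral radius formula, and its proof is in the spirit of Newman's proof of Wiener's lemma \cite{N}. Cut-off functions of the same kind are used to study entire vectors of non-quasianalytic groups of operators by Lyubich and Matsaev \cite{LM} and by Torba \cite{T}, who also proves a Bernstein inequality with the power $|\alpha|$ in that setting.

What we add is the observation that the single identity \eqref{q} supplies both the cut-off functions and the precise growth bound, so that no separate estimates for entire functions are needed.

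\end{document}
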